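\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\z}{\mathbf z}
\newcommand{\SR}{\mathtt S[\mathrm{Re}K_\Gamma]}
\newcommand{\SI}{\mathtt S[\mathrm{Im}K_\Gamma]}
\newcommand{\Area}{\mathrm{Area}\,\Delta(\mathbf z)}

\begin{document}

\title[Parabolas and the restricted Cauchy kernel]
{Symmetrization of the restricted Cauchy kernel by interpolating parabolas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K_\Gamma$ be the kernel, with respect to arc length, of the Cauchy integral on a graph $\Gamma\subset\mathbb C$. Lanzani and Pramanik proved that near a point of non-zero curvature on a $C^3$ graph, the three-point symmetrizations of $\mathrm{Re}K_\Gamma$ and $\mathrm{Im}K_\Gamma$ are close to $\frac32c^2$ and $-\frac12c^2$, where $c$ is Menger curvature. We give a short, self-contained proof. Rolle's theorem, applied to an interpolating parabola, yields one exact formula for both $c$ and $2\,\mathrm{Re}K_\Gamma$, and the result follows by continuity. The argument works at every point of a $C^2$ graph. It also recovers the global estimates of the same authors, two of them with smaller constants.
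\end{abstract}
\maketitle

\section{Introduction}
Let $\z=(z_1,z_2,z_3)$ be a triple of distinct points in the plane. The {\bf symmetrization} of a real- or complex-valued kernel $K$ at $\z$ is the sum over six permutations
\begin{equation}\label{E:sym}
\mathtt S[K](\z):=\sum_{\sigma\in S_3}K(z_{\sigma(1)},z_{\sigma(2)})\,\overline{K(z_{\sigma(1)},z_{\sigma(3)})}.
\end{equation}
Write $\Delta(\z)$ for the possibly degenerate triangle spanned by $\z$, and $\ell_j$ for the length of the side opposite to $z_j$. The {\bf Menger curvature} of $\z$ is the inverse circumradius
\begin{equation}\label{E:menger}
c(\z)=\frac{4\,\Area}{\ell_1\ell_2\ell_3},
\end{equation}
which vanishes for collinear points. This note gives a new proof of a theorem of Lanzani and Pramanik \cite[Theorem 1.1]{LP} that compares these two quantities on a curve.

\subsection{The historical context}
Melnikov \cite{M} found that the Cauchy kernel $K_0(w,z)=1/(w-z)$ satisfies $\mathtt S[K_0]=c^2$. Its real and imaginary parts each contribute one half of this amount. Melnikov and Verdera \cite{MV} used the identity to reprove the $L^2$-boundedness of the Cauchy transform on Lipschitz graphs; its later role in the theory of analytic capacity is described in \cite{T}.

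With the Cauchy--Szeg\H{o} projection in view, Lanzani and Pramanik asked what becomes of the even split when $K_0$ is multiplied by a unimodular function of $w$. In the whole plane, any continuous non-constant phase destroys the positivity of both parts \cite{LPg}. On a curve, with the phase given by the normal direction, they found that the proportions $(\frac12,\frac12)$ are locally replaced by $(\frac32,-\frac12)$ \cite{LP}.

\subsection{Our context}
Fix an open interval $J\subseteq\mathbb R$ and a function $A:J\to\mathbb R$ of class $C^1$ at least. For an interval $I\subseteq J$ put
\[
\Gamma(I)=\{x+iA(x):x\in I\},\qquad \Gamma=\Gamma(J),\qquad s(x)=\sqrt{1+A'(x)^2}.
\]
For distinct points $w=x+iA(x)$ and $z=y+iA(y)$, the {\bf $\Gamma$-restricted Cauchy kernel} is
\begin{equation}\label{E:kernel}
K_\Gamma(w,z):=\frac{A'(x)-i}{s(x)}\cdot\frac1{w-z}.
\end{equation}
As in \cite{LP}, the factor $1/2\pi$ of the Cauchy integral has been dropped.

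\subsection{Main results}

\subsubsection{Local estimates on $\Gamma$}
The following statement is proved in \cite[Theorem 1.1]{LP} under the additional hypotheses that $A\in C^3$ and $A''(x_0)\neq0$.

\begin{thm}\label{T:local}
Let $A\in C^2(J)$, let $x_0\in J$, and let $\kappa_0=A''(x_0)/s(x_0)^3$ be the signed curvature of $\Gamma$ there. Given $\epsilon>0$, one can find $I=(x_0-\delta,x_0+\delta)\subset J$, with $\delta=\delta(x_0,A,\epsilon)>0$, such that every triple $\z$ of distinct points of $\Gamma(I)$ satisfies
\begin{enumerate}[(a)]
\item $\bigl|c^2(\z)-\kappa_0^2\bigr|<\epsilon$;
\smallskip
\item $\bigl|\SR(\z)-\frac32c^2(\z)\bigr|<\epsilon$ \ and \ $\bigl|\SI(\z)+\frac12c^2(\z)\bigr|<\epsilon$.
\end{enumerate}
\end{thm}

Dividing (b) by $c^2(\z)>\kappa_0^2-\epsilon$ gives the relative form, \cite[Corollary 1.2]{LP}.

\begin{cor}\label{C:ratio}
If $\epsilon<\kappa_0^2$ in Theorem \ref{T:local}, then for the same triples
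\[
\left|\frac{\SR(\z)}{c^2(\z)}-\frac32\right|<\frac{\epsilon}{\kappa_0^2-\epsilon},
\qquad
\left|\frac{\SI(\z)}{c^2(\z)}+\frac12\right|<\frac{\epsilon}{\kappa_0^2-\epsilon}.
\]
\end{cor}

\subsubsection{Global estimates on $\Gamma$}
The lemmas behind Theorem \ref{T:local} also give the two global theorems of \cite{LP}.

\begin{thm}\label{T:global}
Let $A\in C^1(J)$, and let $\z$ be a triple of distinct points of $\Gamma$.
\begin{enumerate}[(a)]
\item If $A'$ is Lipschitz with constant $M$, then
\[
c^2(\z)\le M^2,\quad \bigl|\SR(\z)\bigr|\le\tfrac32M^2,\quad \bigl|\SI(\z)\bigr|\le\tfrac52M^2.
\]
\item If $A$ is convex or concave, then $\SR(\z)\ge0$.
\end{enumerate}
\end{thm}

The constants obtained for (a) in \cite[Lemma 1.5, Theorem 1.3, Corollary 1.6]{LP} are $8$, $\frac32$ and $\frac{19}2$. For $A\in C^2$, part (b) is \cite[Theorem 1.7]{LP}.

\medskip
\noindent{\bf Remarks:}
\begin{enumerate}[(i)]
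\item The only earlier proof of the local theorem that we know of is the original one. It rests on eight preliminary statements. Each factor of $c^2$ and of $\SR$ is expanded about $x_0$, and the relative errors are then carried through the products. The third derivative enters when $A'$ is expanded, and the errors are normalized by dividing by $A''(x_0)$. The exact formula of Lemma \ref{L:parabola} replaces all of these expansions.
\item We retain two steps from \cite{LP}: the expression for $\mathrm{Re}K_\Gamma$ read off from \eqref{E:kernel}, and the use of Melnikov's identity to pass from the real to the imaginary part. For completeness we include the standard proof of that identity by Heron's formula, as found for example in \cite[Section 2]{DS}.
\item The ingredients of Lemma \ref{L:parabola} are classical. Applying Rolle's theorem to an interpolation error is the usual proof of the mean value theorem for divided differences; see \cite{dB}. Second divided differences are used for the Menger curvature of a graph in \cite{MV}. They are also a standard way to see that the double layer kernel, here $\mathrm{Re}K_\Gamma$, tends to half the curvature on the diagonal; see \cite[Chapter 7]{At}. Treating a tangent circle as a three-point circle with a repeated point is familiar from \cite{GM}. What is offered here is the observation that these ideas reduce Theorems \ref{T:local} and \ref{T:global} to a single short lemma.
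\end{enumerate}

\subsection{Organization of this paper}
Section \ref{S:prelim} contains two lemmas, from which the theorems are deduced in section \ref{S:proofs}. The examples in section \ref{S:examples} concern sharpness and play no part in the proofs.

\section{Preliminaries}\label{S:prelim}
For an interval $I\subseteq J$, let $\mathcal K(I)$ be the set of all numbers
\begin{equation}\label{E:K}
\frac{A'(u)-A'(v)}{u-v}\cdot\frac1{s(\eta_1)s(\eta_2)s(\eta_3)},
\qquad u,v,\eta_1,\eta_2,\eta_3\in I,\quad u\ne v.
\end{equation}
This is the curvature $A''/s^3$, with a difference quotient in place of $A''$ and with the factors evaluated at unrelated points of $I$.

\begin{lem}\label{L:parabola}
Let $A\in C^1(J)$.
\begin{enumerate}[(a)]
\item If $\z$ is a triple of distinct points of $\Gamma(I)$, then $c(\z)=|\alpha|$ for some $\alpha\in\mathcal K(I)$.
\item If $w,z\in\Gamma(I)$ are distinct, then $2\,\mathrm{Re}K_\Gamma(w,z)\in\mathcal K(I)$.
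\end{enumerate}
\end{lem}

\begin{proof}
By the mean value theorem, the chord of $\Gamma(I)$ whose endpoints have abscissas $x$ and $y$ has length $s(\eta)|x-y|$ for some $\eta\in I$.

(a) Write $z_j=x_j+iA(x_j)$, and let $P(t)=qt^2+pt+r$ agree with $A$ at $x_1,x_2,x_3$ (possibly $q=0$). By Rolle's theorem $A'=P'$ at two distinct points $u,v\in I$, so
\begin{equation}\label{E:q}
2q=\frac{A'(u)-A'(v)}{u-v}.
\end{equation}
Twice the area of $\Delta(\z)$ is the modulus of the determinant with rows $(1,x_j,P(x_j))$. This is $q$ times a Vandermonde determinant, so \eqref{E:menger} gives
\[
c(\z)=\frac{2|q|\,|x_2-x_3|\,|x_1-x_3|\,|x_1-x_2|}{\ell_1\ell_2\ell_3}
=\frac{|2q|}{s(\eta_1)s(\eta_2)s(\eta_3)}
\]
with $\eta_1,\eta_2,\eta_3\in I$.

(b) Write $w=x+iA(x)$ and $z=y+iA(y)$. Choose $q$ so that
\[
P(t)=A(x)+A'(x)(t-x)+q(t-x)^2
\]
agrees with $A$ at $y$. Then $A'=P'$ at $u=x$ and, by Rolle's theorem, at some $v$ strictly between $x$ and $y$. Thus \eqref{E:q} holds again, and \eqref{E:kernel} gives
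\begin{equation}\label{E:Re}
2\,\mathrm{Re}K_\Gamma(w,z)=2\,\frac{A(y)-A(x)-A'(x)(y-x)}{s(x)\,|w-z|^2}=\frac{2q}{s(x)s(\eta)^2}
\end{equation}
with $\eta\in I$.
\end{proof}

The second lemma is Melnikov's identity \cite{M} in the form that we need.

\begin{lem}\label{L:sum}
For every triple $\z$ of distinct points of $\Gamma$,
\[
\SR(\z)+\SI(\z)=c^2(\z).
\]
\end{lem}

\begin{proof}
For a permutation $(j,k,l)$ of $(1,2,3)$ put $a=K_\Gamma(z_j,z_k)$ and $b=K_\Gamma(z_j,z_l)$. The first factor in \eqref{E:kernel} has modulus one, so it cancels in $a\bar b$. By the law of cosines,
\[
\mathrm{Re}\,a\;\mathrm{Re}\,b+\mathrm{Im}\,a\;\mathrm{Im}\,b
=\mathrm{Re}\,\frac1{(z_j-z_k)\overline{(z_j-z_l)}}
=\frac{\ell_k^2+\ell_l^2-\ell_j^2}{2\,\ell_k^2\ell_l^2}.
\]
The sum of these six terms is
\[
\frac{2(\ell_1^2\ell_2^2+\ell_1^2\ell_3^2+\ell_2^2\ell_3^2)-\ell_1^4-\ell_2^4-\ell_3^4}{(\ell_1\ell_2\ell_3)^2}.
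\]
By Heron's formula the numerator is $(4\,\Area)^2$, also for collinear points. Now apply \eqref{E:menger}.
\end{proof}

\section{Proofs of the main results}\label{S:proofs}
Let $\z$ be a triple of distinct points of $\Gamma(I)$. Lemma \ref{L:parabola} and the definition \eqref{E:sym} give numbers $\alpha,\alpha_\sigma,\beta_\sigma\in\mathcal K(I)$ such that
\begin{equation}\label{E:average}
c^2(\z)=\alpha^2,\qquad \frac23\,\SR(\z)=\frac16\sum_{\sigma\in S_3}\alpha_\sigma\beta_\sigma.
\end{equation}

\subsection{Proof of Theorem \ref{T:local}}
The difference quotient in \eqref{E:K} equals $A''(\xi)$ for some $\xi\in I$. Since $A''$ and $s\ge1$ are continuous, we may choose $I=(x_0-\delta,x_0+\delta)\subset J$ so small that
\[
|\alpha\beta-\kappa_0^2|<\epsilon/3\qquad\text{for all }\alpha,\beta\in\mathcal K(I).
\]
By \eqref{E:average}, both $c^2(\z)$ and $\frac23\SR(\z)$ differ from $\kappa_0^2$ by less than $\epsilon/3$. This proves (a). With Lemma \ref{L:sum} it also gives
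\[
\Bigl|\SI(\z)+\frac12c^2(\z)\Bigr|=\Bigl|\SR(\z)-\frac32c^2(\z)\Bigr|<\frac32\cdot\frac{2\epsilon}3=\epsilon,
\]
which is (b). \qed

\subsection{Proof of Theorem \ref{T:global}}
Take $I=J$. In case (a) we have $\mathcal K(J)\subseteq[-M,M]$, because $s\ge1$. The first two bounds follow from \eqref{E:average}, and the third then follows from Lemma \ref{L:sum}. In case (b) the function $A'$ is monotone, so no two elements of $\mathcal K(J)$ have opposite signs. Hence every product in \eqref{E:average} is non-negative. \qed

\section{Examples}\label{S:examples}

\subsection{Sharpness of the bounds for $c^2$ and $\SR$}
For $A(x)=Mx^2/2$ and $x_0=0$ we have $\kappa_0=M$. By Theorem \ref{T:local}, $c^2(\z)\to M^2$ and $\SR(\z)\to\frac32M^2$ as the three points approach the origin. So the first two constants in Theorem \ref{T:global}(a) are optimal. We make no such claim for the third.

\subsection{Failure of Theorem \ref{T:local} for discontinuous $A''$}
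On $J=(-1,1)$ let $A(x)=x^2+x^4\sin(1/x)$, with $A(0)=0$. Then $A''$ exists everywhere and is bounded, and $\kappa_0=2$ at $x_0=0$. For $x\neq0$ we have $A''(x)=2-\sin(1/x)+O(|x|)$, so the curvature at $t_n=(2\pi n+\pi/2)^{-1}$ tends to $1$. Applying Theorem \ref{T:local} on $(0,1)$ at the points $t_n$, we obtain triples that approach the origin and along which $c^2\to1\ne\kappa_0^2$.

\subsection{Failure of relative boundedness at an inflection point}
For $A(x)=x^3$ the coefficient in \eqref{E:Re} is $q=2x+y$. The triple $\z_\lambda$ with abscissas $-\lambda,0,\lambda$ is collinear, so $c(\z_\lambda)=0$, whereas
\[
\SR(\z_\lambda)=2\,(2\lambda^2-\lambda^2+2\lambda^2)+O(\lambda^6)>0
\]
for small $\lambda>0$. Moving the middle point slightly produces non-collinear triples at which $\SR/c^2$ is as large as we please. Thus the condition $\kappa_0\ne0$, which Theorem \ref{T:local} does not need, cannot be omitted if the ratios in Corollary \ref{C:ratio} are to stay bounded.

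\end{document}
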